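\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathbb R^n}
\newcommand{\DD}{\mathbb D}
\newcommand{\SL}{\sqrt L}

\title[A short proof of a maximal function characterization]
{A short proof of the maximal function characterization for Hardy spaces associated to self-adjoint operators with Gaussian estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator on $L^2(\R)$ whose heat kernel has a Gaussian upper bound, and let $0<p\le 1$. We give a short proof of the theorem of Song and Yan that bounded atoms, a nontangential maximal function and the grand maximal function define the same Hardy space associated to $L$. The proof rests on one identity: when a union of tents is removed from a dyadic reproducing formula, the remaining sum collapses at each point to two terms. Neither a Whitney decomposition nor a preliminary comparison of maximal functions is needed.
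\end{abstract}

\maketitle

\section{Introduction}

For $0<p\le1$, the Hardy space $H^p(\R)$ has two basic real-variable descriptions. Fefferman and Stein \cite{FS} showed that it can be defined by the maximal function of any smooth approximate identity, or by a grand maximal function. Coifman \cite{Co} and Latter \cite{La} showed that it consists of sums of bounded atoms. In the theory of Hardy spaces associated to an operator $L$, convolutions are replaced by functions of $L$, and an atom is required to lie in the range of a power of $L$ instead of having vanishing moments.

We consider operators $L$ with the following two properties.

\smallskip
\noindent{\bf (H1)} $L$ is nonnegative and self-adjoint on $L^2(\R)$.

\smallskip
\noindent{\bf (H2)} For each $t>0$ the operator $e^{-tL}$ has a measurable kernel $p_t$, and
$$
|p_t(x,y)|\le Ct^{-n/2}\exp\Big(-\frac{|x-y|^2}{ct}\Big),\qquad x,y\in\R,
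$$
with $C,c>0$ independent of $t$.

\smallskip
The atoms are those of \cite{DL, HLMMY}. Balls $B=B(x_B,r_B)$ are open.

\begin{definition}\label{def:atom}
Let $0<p\le1$ and let $M\geq 1$ be an integer. A \emph{$(p,\infty,M)$-atom} is a function $a=L^Mb$, with $b\in\mathcal D(L^M)$, such that for some ball $B$ and all $m=0,1,\dots,M$,
$$
L^mb=0\ \text{ a.e. outside } B,\qquad \|L^mb\|_\infty\le r_B^{2(M-m)}|B|^{-1/p}.
$$
\end{definition}

\begin{definition}\label{def:space}
The space $\mathbb H^p_{L,{\rm at},\infty,M}(\R)$ consists of the $L^2$-convergent sums $f=\sum_j\lambda_ja_j$ of $(p,\infty,M)$-atoms with $\sum_j|\lambda_j|^p<\infty$. Its quasi-norm $\|f\|_{\rm at}$ is the infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over all such representations. Its completion is denoted by $H^p_{L,{\rm at},\infty,M}(\R)$.
\end{definition}

For $f\in L^2(\R)$, $\alpha>0$ and an even function $\varphi\in\mathscr S(\RR)$, put
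$$
\varphi^*_{L,\alpha}f(x)=\sup_{t>0}\ \sup_{|y-x|<\alpha t}|\varphi(t\SL)f(y)|,
\qquad
G_L^*f(x)=\sup_{\phi\in\mathscr A}\phi^*_{L,1}f(x).
$$
Here $\mathscr A$ is the set of even $\phi\in\mathscr S(\RR)$ with $\phi(0)\ne0$ and $\|\phi\|_{(N)}\le1$, where
$$
\|\phi\|_{(N)}^2=\int_{\RR}(1+|\xi|)^N\sum_{k\le N}|\phi^{(k)}(\xi)|^2\,d\xi
$$
and $N$ is any fixed integer which is large enough in terms of $n$ and $p$. Since the kernels are only measurable, the supremum in $y$ is an essential supremum. Both maximal functions are lower semicontinuous.

Whether a bound on a maximal function yields an atomic decomposition under {\bf (H1)} and {\bf (H2)} alone was settled by Song and Yan \cite[Theorem 1.4]{SY}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Song--Yan]\label{th:main}
Let $L$ satisfy {\bf (H1)} and {\bf (H2)}, let $0<p\le1$, and let $M>\frac n2(\frac1p-1)$ be an integer. Let $\alpha>0$, and let $\varphi\in\mathscr S(\RR)$ be even with $\varphi(0)=1$. For $f\in L^2(\R)$ the following are equivalent:
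\begin{itemize}
\item[(i)] $f\in\mathbb H^p_{L,{\rm at},\infty,M}(\R)$;
\item[(ii)] $\varphi^*_{L,\alpha}f\in L^p(\R)$;
\item[(iii)] $G^*_Lf\in L^p(\R)$.
\end{itemize}
Moreover $\|f\|_{\rm at}\approx\|\varphi^*_{L,\alpha}f\|_p\approx\|G_L^*f\|_p$, so that completion in any of the three quasi-norms gives $H^p_{L,{\rm at},\infty,M}(\R)$.
\end{theorem}

The difficult implication is (ii)$\Rightarrow$(i). Its proof in \cite{SY} has two stages. First, different maximal functions are compared by means of kernel estimates involving two scales. Then, following Calder\'on \cite{C}, a reproducing formula is cut along the tents over the level sets of a maximal function, and each layer is cut again along oblique cylinders over Whitney cubes. The $L^\infty$ bound for the pieces comes from telescoping in the scale, after an analysis of every face of the resulting regions. Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP1, DKKP2} use dyadic scales and cones over Whitney balls, for the classical spaces and for a class of operators. Cones are also used by Song and Yan \cite{SY2} and by Bui, Duong and Ly \cite{BDL} on spaces of homogeneous type. These arguments have the same two stages.

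We make two changes. The first is to work with arbitrary unions of tents over balls. The part of the reproducing formula outside such a union reduces to two terms (Proposition~\ref{prop:stop}). We take the balls from Vitali's lemma and add their tents one at a time, and the change caused by one tent is a multiple of an atom. There is no second cutting, and no information about the overlap or the relative size of the balls is required. The second change is to make both the analyzing function and the telescoped sum in the reproducing formula smooth multiples of the given $\varphi$. They are then controlled by $\varphi(t\SL)f$ at the same scale $t$, and the comparison of maximal functions becomes a consequence of the theorem.

The ingredients have the following sources. Telescoping a reproducing formula cut along tents is Calder\'on's idea. The closest argument to ours is that of \cite{DKKP1}, where the telescoping is dyadic and an atom is written, up to boundedly many scales, as a difference of two bounded sums. Our model is the decomposition of a martingale into differences of stopped martingales \cite{We}, and covering by tents is familiar from \cite{CMS}. Reproducing formulas like that of Lemma~\ref{le:rep} are classical \cite{CT, FJ}, and their use with finite propagation speed to produce atoms is from \cite{HLMMY}. Division by $\varphi$ near the origin and the weighted bound in Lemma~\ref{le:maj} are standard in the Fefferman--Stein theory \cite[Chapter III]{St}. For the classical Poisson integral, a short decomposition from a single maximal function was given by Wilson \cite{Wi}.

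Beyond basic functional analysis and measure theory, we use three results without proof: finite propagation speed, the Hardy--Littlewood maximal theorem and Vitali's covering lemma. Constants $C,c$ may depend on $L$ and on the fixed parameters, but not on $f$, on the scale or on the balls.

\section{Preliminaries}

Functions of $L$ are defined by the spectral theorem, and $K_T$ denotes the kernel of an operator $T$. Under {\bf (H1)} and {\bf (H2)} the wave equation has finite propagation speed \cite[Section 3, in particular Theorem 3.4]{CS}: there is $\kappa>0$ such that
\begin{equation}\label{e:speed}
\langle\cos(s\SL)f_1,f_2\rangle=0
\end{equation}
whenever $f_1,f_2\in L^2(\R)$ vanish outside open sets $U_1,U_2$, respectively, with ${\rm dist}(U_1,U_2)>\kappa|s|$. The following consequence is well known. We include the proof, whose method goes back to \cite{CGT}.

\begin{lemma}\label{le:kernel}
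Let $\phi\in\mathscr S(\RR)$ be even and let $t>0$. Then $\phi(t\SL)$ has a bounded kernel with the following properties.
\begin{itemize}
\item[(a)] If ${\rm supp}\,\hat\phi\subset[-R/\kappa,R/\kappa]$, then $K_{\phi(t\SL)}(x,y)=0$ for $|x-y|\ge Rt$.
\item[(b)] For each $\beta>0$ there are an integer $\nu=\nu(n,\beta)$ and a constant $C$, independent of $\phi$ and $t$, such that
$$
|K_{\phi(t\SL)}(x,y)|\le C\|\phi\|_{(\nu)}\,t^{-n}\Big(1+\frac{|x-y|}t\Big)^{-\beta}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to prove these statements almost everywhere. By {\bf (H2)} we have $\|e^{-sL}\|_{2\to\infty}\le Cs^{-n/4}$. Hence
$$
(I+t^2L)^{-n}=\frac1{(n-1)!}\int_0^\infty e^{-st^2L}e^{-s}s^{n-1}\,ds
$$
has norm at most $Ct^{-n/2}$ from $L^2$ to $L^\infty$ and, by duality, from $L^1$ to $L^2$. Factoring this operator out of $\phi(t\SL)$ on both sides, we see that $\phi(t\SL)$ maps $L^1$ to $L^\infty$. It therefore has a kernel, and
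\begin{equation}\label{e:crude}
\|K_{\phi(t\SL)}\|_\infty\le Ct^{-n}\sup_\xi\,(1+\xi^2)^{2n}|\phi(\xi)|\le Ct^{-n}\sum_{k\le4n}\|\hat\phi^{(k)}\|_1.
\end{equation}
Part (a) follows from \eqref{e:speed} and $\phi(t\SL)=\frac1{2\pi}\int\hat\phi(s)\cos(st\SL)\,ds$.

For (b), fix an even $\zeta\in C_c^\infty(-1/\kappa,1/\kappa)$ equal to $1$ near $0$. For $R=1,2,4,\dots$ let $\sigma_R$ be the function with Fourier transform $(1-\zeta(s/R))\hat\phi(s)$. By (a), the kernels of $\phi(t\SL)$ and $\sigma_R(t\SL)$ agree where $|x-y|\ge Rt$. On this set, \eqref{e:crude} applied to $\sigma_R$ gives
$$
|K_{\phi(t\SL)}(x,y)|\le Ct^{-n}\sum_{k\le4n}\int_{|s|\ge cR}|\hat\phi^{(k)}(s)|\,ds\le Ct^{-n}R^{-\beta}q(\phi),
$$
where $q(\phi)=\sum_{k\le4n}\int(1+|s|)^\beta|\hat\phi^{(k)}(s)|\,ds$. For $|x-y|<t$ we use \eqref{e:crude} itself. Finally, $q$ is a continuous seminorm on $\mathscr S(\RR)$, so $q(\phi)\le C\|\phi\|_{(\nu)}$ for some $\nu=\nu(n,\beta)$.
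\end{proof}

In particular, for $g\in L^2(\R)$ and $\nu=\nu(n,\beta)$ with any $\beta>n$,
\begin{equation}\label{e:infty}
\|\phi(t\SL)g\|_\infty\le C\|\phi\|_{(\nu)}\min\big(\|g\|_\infty,\ t^{-n/2}\|g\|_2\big).
\end{equation}

We now build a reproducing formula from the function $\varphi$ and the integer $M$ of Theorem~\ref{th:main}. Fix a real even $\Phi\in\mathscr S(\RR)$ with $\Phi(0)=1$ and ${\rm supp}\,\hat\Phi\subset[-1/\kappa,1/\kappa]$. Put $\Phi_m(\xi)=\xi^{2m}\Phi(\xi)$ and $\Psi=\Phi_M$. By Lemma~\ref{le:kernel}(a),
\begin{equation}\label{e:supp}
K_{\Phi_m(t\SL)}(x,y)=0\quad\text{for } |x-y|\ge t,\quad m=0,1,\dots,M.
\end{equation}
Let $I$ be an open interval centered at $0$ on which $\varphi\Phi$ has no zero. Choose an even $\eta\in C_c^\infty(I)$ equal to $1$ near $0$, and set
$$
\psi(\xi)=\frac{\eta(\xi)-\eta(2\xi)}{\Psi(\xi)}.
$$
The numerator vanishes near $0$. Thus $\psi$ vanishes near $0$, and $\psi$, $\eta/\varphi$ and $\psi/\varphi$ are even functions in $C_c^\infty(I)$.

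Let $\DD=\{2^\ell:\ell\in\mathbb Z\}$, and give $X=\R\times\DD$ the product of Lebesgue measure and counting measure. All sums in $t$ below run over $\DD$. For a function $H$ on $X$ we write $H_t=H(\cdot,t)$. Given $f\in L^2(\R)$, define $u$ and $F$ on $X$ by
$$
u_t=\eta(t\SL)f,\qquad F_t=\psi(t\SL)f.
$$

\begin{lemma}\label{le:rep}
For $H\in L^2(X)$, the series $\Pi H=\sum_t\Psi(t\SL)H_t$ converges unconditionally in $L^2(\R)$, and $\|\Pi H\|_2\le C\|H\|_{L^2(X)}$. Moreover $F\in L^2(X)$, $\Pi F=f$, and
\begin{equation}\label{e:tele}
\sum_{t\ge s}\Psi(t\SL)F_t=u_s\quad\text{a.e.},\qquad s\in\DD.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi$ and $\psi$ are Schwartz functions vanishing at $0$, the sum $\sum_t(|\Psi(t\xi)|^2+|\psi(t\xi)|^2)$ is bounded in $\xi$. The spectral theorem gives $F\in L^2(X)$ and $\sum_t\|\Psi(t\SL)g\|_2^2\le C\|g\|_2^2$ for $g\in L^2(\R)$. The first assertion follows by duality.

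Next, $\Psi(t\SL)F_t=u_t-u_{2t}$, and $\|u_t\|_\infty\to0$ as $t\to\infty$ by \eqref{e:infty}. This proves \eqref{e:tele}. Since $u_s\to f$ in $L^2$ as $s\to0$, we obtain $\Pi F=f$.
\end{proof}

\begin{lemma}\label{le:maj}
If $\varphi^*_{L,1}f\in L^p(\R)$, there is $h\ge0$ with $\|h\|_p\le C\|\varphi^*_{L,1}f\|_p$ such that, for suitable representatives of $u$ and $F$,
\begin{equation}\label{e:maj}
|u(y,t)|+|F(y,t)|\le h(x)\quad\text{for all }(y,t)\in X\text{ and }x\in B(y,3t).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_t=\varphi(t\SL)f$ and $h_0=[\mathcal M((\varphi^*_{L,1}f)^{p/2})]^{2/p}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. As $\mathcal M$ is bounded on $L^2$, we have $\|h_0\|_p\le C\|\varphi^*_{L,1}f\|_p$. If $z$ is a Lebesgue point of $v_t$, then $|v_t(z)|\le\varphi^*_{L,1}f$ on $B(z,t)$. Raise this to the power $p/2$ and average over $B(z,t)\subset B(x,t+|x-z|)$. The result is
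$$
|v_t(z)|\le\Big(1+\frac{|x-z|}t\Big)^{2n/p}h_0(x),\qquad x\in\R.
$$
Now $u(y,t)$ and $F(y,t)$ are represented by $\int K_{\theta(t\SL)}(y,z)v_t(z)\,dz$, with $\theta=\eta/\varphi$ and $\theta=\psi/\varphi$ respectively. If $|x-y|<3t$, then $1+|x-z|/t\le4(1+|y-z|/t)$. So Lemma~\ref{le:kernel}(b) with $\beta=2n/p+n+1$ bounds both integrals by $Ch_0(x)$. Take $h=2Ch_0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We shall prove (ii)$\Rightarrow$(i)$\Rightarrow$(iii)$\Rightarrow$(ii), each with the corresponding inequality. The first implication rests on the next proposition. The \emph{tent} over a ball $B$ is
$$
\widehat B=\{(y,t)\in X:\ B(y,3t)\subset B\}.
$$

\begin{prop}\label{prop:stop}
Let $\Omega$ be the union of the tents over an at most countable family of balls with bounded radii. If $|u|+|F|\le\lambda$ on $X\setminus\Omega$, then
$$
\|\Pi(\chi_{X\setminus\Omega}F)\|_\infty\le C\lambda,
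$$
with $C$ independent of $\Omega$, $\lambda$ and $f$.
\end{prop}

\begin{proof}
Put $H=\chi_{X\setminus\Omega}F$. Fix $x\in\R$ and let $D_t=B(x,t)\times\{t\}$. By \eqref{e:supp}, the value $\Psi(t\SL)H_t(x)$ depends only on the restriction of $H$ to $D_t$. For $s,t\in\DD$,
\begin{equation}\label{e:geom}
\text{if $D_s$ meets $\Omega$ and $t<s$, then $D_t\subset\Omega$.}
\end{equation}
Indeed, if $D_s$ meets $\widehat B$, then $B(x,2s)\subset B$. Since $t\le s/2$, every $y\in B(x,t)$ then satisfies $B(y,3t)\subset B(x,4t)\subset B$.

Fix $\epsilon\in\DD$. Let $s\ge\epsilon$ be the largest scale at which $D_s$ meets $\Omega$, and put $s=\epsilon$ if there is no such scale. This makes sense because the radii are bounded. On $D_t$ we have $H=F$ if $t>s$, and $H=0$ if $\epsilon\le t<s$, by \eqref{e:geom}. Therefore \eqref{e:tele} gives
\begin{equation}\label{e:two}
\sum_{t\ge\epsilon}\Psi(t\SL)H_t(x)=\Psi(s\SL)H_s(x)+u(x,2s).
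\end{equation}
The first term on the right has modulus at most $C\lambda$, by \eqref{e:infty} and $|H|\le\lambda$. The second has modulus at most $\lambda$, since $(x,2s)\notin\Omega$. Although $s$ depends on $x$, all this holds outside a single null set, because $\DD$ is countable. As $\epsilon\to0$, the left side of \eqref{e:two} tends to $\Pi H$ in $L^2$, and the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\varphi^*_{L,\alpha}=(\varphi(\cdot/\alpha))^*_{L,1}$, we may assume that $\alpha=1$.

\medskip
\noindent{\bf (ii)$\Rightarrow$(i).}
Take $h$ from Lemma~\ref{le:maj}, and for $k\in\mathbb Z$ let $O_k=\{h>2^k\}$. Then
\begin{equation}\label{e:level}
\sum_k2^{kp}|O_k|\le C\|h\|_p^p\le C\|\varphi^*_{L,1}f\|_p^p.
\end{equation}
Vitali's lemma \cite[Theorem 1.2]{He} says that any family of balls with bounded radii has an at most countable disjoint subfamily such that each ball of the family lies in the fivefold dilate of a selected ball. Apply it to the family of all balls contained in $O_k$, and call the dilated balls $B_{k1},B_{k2},\dots$. If $|u(y,t)|+|F(y,t)|>2^k$, then $B(y,3t)\subset O_k$ by \eqref{e:maj}. Hence
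\begin{equation}\label{e:cover}
\{|u|+|F|>2^k\}\subset\bigcup_j\widehat B_{kj},\qquad \sum_j|B_{kj}|\le5^n|O_k|.
\end{equation}

Order the tents by decreasing $k$ and then by increasing $j$, and remove from each tent those that precede it:
$$
\Omega_{kj}=\bigcup_{l>k}\bigcup_i\widehat B_{li}\ \cup\ \bigcup_{i<j}\widehat B_{ki},
\qquad T_{kj}=\widehat B_{kj}\setminus\Omega_{kj}.
$$
The sets $T_{kj}$ are pairwise disjoint, and they cover $\{F\ne0\}$. Indeed, a point $(y,t)$ where $F\neq0$ lies in some tent by \eqref{e:cover}. There is a first such tent, since $(y,t)\in\widehat B_{kj}$ forces $|B(y,3t)|\le5^n|O_k|$, which fails for large $k$. By Lemma~\ref{le:rep},
\begin{equation}\label{e:dec}
f=\Pi F=\sum_{k,j}\Pi(\chi_{T_{kj}}F),
\end{equation}
with unconditional convergence in $L^2(\R)$.

Fix $k,j$, and write $B=B_{kj}$, $\Omega=\Omega_{kj}$ and
$$
H=\chi_{T_{kj}}F=\chi_{X\setminus\Omega}F-\chi_{X\setminus(\Omega\cup\widehat B)}F.
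$$
Both $\Omega$ and $\Omega\cup\widehat B$ are unions of tents over balls of measure at most $5^n|O_k|$. Outside either of them $|u|+|F|\le2^{k+1}$, by \eqref{e:cover} at level $k+1$. Two applications of Proposition~\ref{prop:stop} give
\begin{equation}\label{e:top}
\|\Pi H\|_\infty\le C2^k.
\end{equation}

To see that $\Pi H$ is a multiple of an atom, consider
$$
b_m=\sum_{t\le r_B}t^{2(M-m)}\Phi_m(t\SL)H_t,\qquad m=0,1,\dots,M.
$$
Since $H$ vanishes outside $\widehat B$, we have $b_M=\Pi H$, and by \eqref{e:supp} every term vanishes outside $B$. By \eqref{e:infty} and $|H|\le2^{k+1}$, the term at scale $t$ is bounded by $C2^kt^{2(M-m)}$. For $m<M$ we sum this geometric series, and for $m=M$ we use Lemma~\ref{le:rep} and \eqref{e:top}. In both cases the series converges in $L^2$, and
$$
\|b_m\|_\infty\le C_12^kr_B^{2(M-m)}
$$
with $C_1$ independent of $f$, $k$ and $j$. The closed operator $L^m$ maps the partial sums of $b_0$ to those of $b_m$. Hence $b_0\in\mathcal D(L^M)$ and $L^mb_0=b_m$ for $m\le M$.

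Thus $\Pi(\chi_{T_{kj}}F)=\lambda_{kj}a_{kj}$, where $a_{kj}$ is a $(p,\infty,M)$-atom and $\lambda_{kj}=C_12^k|B_{kj}|^{1/p}$. By \eqref{e:dec}, \eqref{e:cover} and \eqref{e:level},
$$
\|f\|_{\rm at}^p\le\sum_{k,j}\lambda_{kj}^p\le C\sum_k2^{kp}|O_k|\le C\|\varphi^*_{L,1}f\|_p^p.
$$

\medskip
\noindent{\bf (i)$\Rightarrow$(iii).}
This is the usual estimate on atoms (compare \cite{DL, HLMMY}). Let $m$ be the least integer greater than $\frac n2(\frac1p-1)$. Put $\beta=n+2m$, so that $\beta p>n$, and let $\nu=\nu(n,\beta)$. We require $N\ge\nu+4m$, a condition involving only $n$ and $p$. For $\phi\in\mathscr A$ and $\phi_m(\xi)=\xi^{2m}\phi(\xi)$ we then have $\|\phi\|_{(\nu)}+\|\phi_m\|_{(\nu)}\le C$, uniformly in $\phi$.

Let $a=L^Mb$ be an atom with ball $B$. By \eqref{e:infty}, $G_L^*a\le C|B|^{-1/p}$ everywhere. Next write $a=L^mw$, where $w=L^{M-m}b$ vanishes outside $B$ and $\|w\|_\infty\le r_B^{2m}|B|^{-1/p}$. If $x\notin2B$, $|y-x|<t$ and $z\in B$, then $t+|y-z|\ge|x-x_B|/2$. So Lemma~\ref{le:kernel}(b) yields
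\begin{align*}
|\phi(t\SL)a(y)|=t^{-2m}|\phi_m(t\SL)w(y)|
&\le C\int_B\frac{|w(z)|\,dz}{(t+|y-z|)^\beta}\\
&\le C|B|^{-1/p}\Big(\frac{r_B}{|x-x_B|}\Big)^\beta.
\end{align*}
Since $\beta p>n$, the two bounds give $\|G_L^*a\|_p\le C$.

If $f=\sum_j\lambda_ja_j$ in $L^2$, then $G_L^*f\le\sum_j|\lambda_j|G_L^*a_j$, because each $\phi(t\SL)$ is continuous from $L^2$ to $L^\infty$. As $p\le1$, it follows that $\|G_L^*f\|_p^p\le C\sum_j|\lambda_j|^p$. Hence $\|G_L^*f\|_p\le C\|f\|_{\rm at}$.

\medskip
\noindent{\bf (iii)$\Rightarrow$(ii).}
The function $\varphi/\|\varphi\|_{(N)}$ belongs to $\mathscr A$, so $\varphi^*_{L,1}f\le\|\varphi\|_{(N)}G_L^*f$.
\end{proof}

\medskip
\noindent{\bf Remarks.}
i) Condition (i) involves neither $\varphi$ nor $\alpha$. Hence all the quasi-norms $\|\varphi^*_{L,\alpha}f\|_p$ are equivalent, which is \cite[Proposition 3.1]{SY}. The choice $\varphi(\xi)=e^{-\xi^2}$, $\alpha=1$ identifies $H^p_{L,{\rm at},\infty,M}(\R)$ with the space $H^p_{L,\max}(\R)$ defined by the nontangential heat maximal function.

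\smallskip
ii) The maximal functions also make sense on the completion. For $\phi\in\mathscr A$ and $f\in L^2(\R)$, averaging over balls of radius $t$ as in Lemma~\ref{le:maj} gives $\|\phi(t\SL)f\|_\infty\le Ct^{-n/p}\|G_L^*f\|_p$. So $\phi(t\SL)$ extends continuously to a map from $H^p_{L,{\rm at},\infty,M}(\R)$ to $L^\infty$. If a Cauchy sequence $(f_i)$ represents $f$, then $G_L^*(f-f_i)\le\liminf_lG_L^*(f_l-f_i)$, and Fatou's lemma gives $\|G_L^*(f-f_i)\|_p\to0$. Since $\varphi^*_{L,\alpha}\le CG_L^*$, the equivalence of the three quasi-norms holds for every $f$ in the completion.

\smallskip
iii) The characterization by the radial maximal function, which was left open in \cite{SY} and is not part of Theorem~\ref{th:main}, is proved in \cite{SY2, YY}.

\end{document}
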